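\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newenvironment{prf}{\begin{proof}[\normalfont\bfseries Proof]}{\end{proof}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Right conjugacy closed loops of order $pq$]{On right conjugacy closed
loops whose order is a product of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary primes $p$ and $q$, equal or not, we determine all right
conjugacy closed loops of order $pq$ and decide which of them are isomorphic.
The proof is independent of the classification of the finite simple groups.
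\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All loops and groups in this paper are finite. A \textit{loop} is a
set~$\Omega$ with a multiplication~$*$ and a neutral element~$e$, such that the
maps $x \mapsto a*x$ and $R_a\colon x \mapsto x*a$ are bijective for all
$a \in \Omega$. Put $T := \{R_a \mid a \in \Omega\}$, let
$G := \langle T \rangle$ be the \textit{right multiplication group}, and let~$H$
be the stabiliser of~$e$ in~$G$. Following \cite{Asch}, we call $(G,H,T)$ the
\textit{envelope} of the loop. The loop is \textit{right conjugacy closed}, or
an RCC loop, if~$T$ is invariant under conjugation by~$G$.

The set~$T$ contains~$1$ and is \textit{sharply transitive}: for all
$x,y \in \Omega$, exactly one element of~$T$ maps~$x$ to~$y$. Conversely, such a
set of permutations, together with a point~$e$, defines a loop by
$x*e^t := x^t$. In a transitive group, an invariant transversal for the cosets
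of a point stabiliser is sharply transitive. The isomorphisms between two loops
are the bijections which match the neutral elements and conjugate one set~$T$
into the other. Equivalently, they are given by the isomorphisms between the
envelopes.

By a theorem of Dr\'apal \cite{Drapal}, every RCC loop of prime order is
associative. Artic and Hiss \cite[Theorems~5.13 and~6.5]{AH} classified and
counted the RCC loops of order~$2p$, using the classification of the finite
simple groups, and pointed to the orders~$pq$ as a possibly much harder problem.
Here we classify the RCC loops of order~$pq$ for all primes~$p$ and~$q$,
including $p=q$. Only classical theorems of group theory are needed. In
particular, the results of \cite{AH} on the order~$2p$ no longer depend on the
classification of the finite simple groups.

Section~\ref{S2} collects properties of envelopes with blocks of prime size. In
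Section~\ref{S3} we show that the right multiplication group~$G$ of an RCC loop
of order~$pq$ induces a group of prime order on some block system, unless
$pq=15$ and $G \cong \GL(2,4)$ (Theorem~\ref{Action}). The first step is a short
new proof of the imprimitivity theorem \cite[Theorem~3.1]{AH}, the only place
where the finite simple groups enter that paper.

The groups~$G$ are determined in Section~\ref{S4} (Theorem~\ref{Groups}). Let
$p \geq q$, and if $q \mid p-1$, let~$F_{p,q}$ be the non-abelian group of
order~$pq$. Apart from $\GL(2,4)$, we obtain subgroups of
$\Aff(1,p) \times C_q$ and of $\Aff(1,q) \times C_p$, the groups
$C_p \times F_{p,q}$ and $F_{p,q} \times F_{p,q}$, and, for $p=q$, the
group~$C_{p^2}$ and the non-abelian groups of order~$p^3$.

Section~\ref{S5} lists the loops by explicit multiplication formulae and solves
the isomorphism problem (Theorem~\ref{List}). It follows that exactly three RCC
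loops whose order is a product of two primes are simple; they have order~$15$.
The number of RCC loops of order~$pq$ is given in Theorem~\ref{Number}. This is
a closed formula whenever $q \nmid p-1$, so in particular for $p=q$. If
$q \mid p-1$, the involutions which parametrise the loops in \cite{AH} are
replaced by packings of $\F_p \setminus \{0\}$ with regular $q$-gons, and the
formula involves numbers of such packings. We have no closed expression for
these in general. In Section~\ref{S6} we evaluate them for $q=2$ and for
$p=2q+1$, and find their rate of growth for fixed~$q$.

Let us indicate what was known before. Artic \cite{Artic} computed the RCC loops
of small order. She also observed that invariant transversals can be formed from
cosets of~$G'$ if $H \cap G' = 1$; our families~$\mathcal{A}$ and~$\mathcal{D}$
are of this kind. Ortjohann \cite[Chapters~3 and~4]{Ort} described invariant
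transversals in Frobenius groups with abelian complement and began the
classification for the order~$pq$, obtaining infinite series of right
multiplication groups. Loops arising from $\GL(2,r)$ were constructed in
\cite[Section~7]{AH} and by Greer \cite{Greer}, who relates them to Hall's
quasifields and found by computer that his three loops of order~$15$ are the only
simple RCC loops of this order. The nilpotent loops of order~$p^2$ in our list,
which include the family~$\mathcal{D}$, were described in their left-handed form
by Cs\"org\H{o} and Dr\'apal \cite{CsDra}. For the much smaller class of loops
which are conjugacy closed on both sides, the orders~$2p$ and~$p^2$ are treated
by Kunen \cite{Kunen} and the order~$pq$ by Dr\'apal \cite{DrapalCC}. The Bol
loops of order~$pq$ are classified in \cite{KNV}. From \cite{AH} we take the
general plan of passing to a block system and then counting orbits on invariant
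transversals.

Permutations act from the right, and $t^U$ is the set of conjugates of~$t$ under
a group~$U$. We write~$C_n$ for a cyclic group of order~$n$ and $\Aff(1,p)$ for
the group of the maps $x \mapsto ax+b$, $a \neq 0$, of~$\F_p$. Finally,
$$\Lambda(n,k) := \frac{1}{n}\sum_{d \mid n} \varphi(d)\,k^{n/d}$$
is the number of orbits of~$C_n$ on the maps from~$C_n$ to a set of size~$k$.

\section{Blocks of prime size}\label{S2}

The following facts about a transitive group~$X$ will be used without comment.
The orbits of a normal subgroup form a block system. The centraliser of~$X$ in
the symmetric group is semiregular, and it equals~$X$ if~$X$ is abelian. Every
orbit of a Sylow $p$-subgroup has length divisible by the $p$-part of the
degree. Besides the theorems of Sylow, Hall and Schur--Zassenhaus and Burnside's
transfer theorem, we need the results below. For (a)--(c) see
\cite[11.6, 11.7, 25.3, 13.9]{Wie}, for (d) see \cite[Section~7.6]{DM}, for (e)
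see \cite{Brodkey}, and for (f) see \cite[I.17.4]{Hup}.

\begin{thm}\label{Classical}
Let~$X$ be a transitive permutation group of degree~$n$.

{\rm (a) (Galois, Burnside)} If~$n$ is a prime, then either
$X \leq \Aff(1,n)$, or~$X$ is insoluble and $2$-transitive.

{\rm (b) (Schur)} If~$n$ is composite and~$X$ is primitive and contains an
$n$-cycle, then~$X$ is $2$-transitive.

{\rm (c) (Jordan)} If~$X$ is primitive and contains a cycle of prime length at
most $n-3$, then $A_n \leq X$.

{\rm (d)} If~$X$ is sharply $2$-transitive, then~$n$ is a prime power.

{\rm (e) (Brodkey)} If the Sylow $p$-subgroups of~$X$ are abelian, then two of
them intersect in~$O_p(X)$.

{\rm (f) (Gasch\"utz)} An abelian normal $p$-subgroup of~$X$ which has a
complement in a Sylow $p$-subgroup has a complement in~$X$.
\end{thm}

Part~(b) of the next lemma is Dr\'apal's theorem; compare the proof in
\cite[Corollary~4.2]{AH}.

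\begin{lem}\label{Fixed}
Let~$T$ be a sharply transitive set of permutations of~$\Omega$ with
$1 \in T$, which is invariant under $G := \langle T \rangle$. Let~$p$ be a prime
dividing~$|\Omega|$ and let~$P$ be a Sylow $p$-subgroup of~$G$.

{\rm (a)} We have $|T \cap C_G(P)| \geq p$.

{\rm (b)} If $|\Omega| = p$, then $T = G$ is cyclic of order~$p$.
\end{lem}
\begin{prf}
The number of fixed points of~$P$ on~$T$ is congruent to $|T| = |\Omega|$
modulo~$p$, and~$1$ is one of them. This gives~(a), and~(b) follows as then
$C_G(P) = P$ has order~$p$.
\end{prf}

For the rest of this section, let $(G,H,T)$ be the envelope of an RCC
loop~$\Omega$ of order~$pq$, where~$p$ and~$q$ are any two primes. Suppose
that~$G$ has a system~$\Sigma$ of~$q$ blocks of size~$p$. Let~$D$ be the kernel
of the action on~$\Sigma$, and put $\bar{G} := G/D \leq S_q$. The next two
lemmas develop the arguments of \cite[Lemmas~5.1 and~3.3]{AH}.

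\begin{lem}\label{Kernel}
{\rm (a)} The group~$D$ has a normal, elementary abelian Sylow
$p$-subgroup~$N$. Moreover, $D/N$ is abelian and $T \cap D \subseteq N$.

{\rm (b)} If $D \neq 1$, then~$N$ is transitive on each block and
$C_D(N) = N$.
\end{lem}
\begin{prf}
Let~$K$ be the stabiliser of $B \in \Sigma$. Then $T \cap K$ induces a
$K$-invariant sharply transitive set on~$B$, which is a group~$P_B$ of order~$p$
by Lemma~\ref{Fixed}(b). So~$K$ induces a subgroup of $\Aff(1,p)$ on~$B$,
and~$D$ embeds into $\Aff(1,p)^q$. Now~(a) holds for the group~$N$ of those
elements of~$D$ which induce an element of~$P_B$ on every~$B$.

The orbits of a non-trivial normal subgroup of~$G$ contained in~$D$ are the
blocks. If $D \neq 1$, this applies first to~$D$, giving $N \neq 1$, and then
to~$N$. As each~$P_B$ is its own centraliser, $C_D(N) = N$.
\end{prf}

Applying this lemma to the orbits of a normal subgroup, with~$p$ and~$q$
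interchanged if necessary, we see that
\begin{equation}\label{Soluble}
\text{every intransitive normal subgroup of $G$ is soluble.}
\end{equation}

\begin{lem}\label{Fibre}
Suppose that $t \in T$ does not centralise~$N$. Then $|[N,t]| = p$ and
$$t^N = t[N,t] = \{ s \in T \mid B^s = B^t \} \quad \text{for all } B \in \Sigma.$$
\end{lem}
\begin{prf}
As~$N$ is abelian, $x \mapsto [t,x]$ is an endomorphism of~$N$. Its image is
$[N,t] \neq 1$, and so $t^N = t[N,t]$ has at least~$p$ elements. It is contained
in the set on the right, which has exactly~$p$ elements by sharp transitivity.
\end{prf}

\begin{prp}\label{Dichotomy}
Suppose that $D \neq 1$. Then either $C_G(N) = N$ and $|\bar{G}| = q$, or
$|N| = p$ and $C_G(N)$ is transitive on~$\Omega$.
\end{prp}
\begin{prf}
Suppose that $C_G(N) = N$. By Lemma~\ref{Fibre}, the elements of~$T$ mapping one
given block to another, or to itself, lie in a single coset of~$N$. Thus the
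image of~$T$ in~$\bar{G}$ is sharply transitive on~$\Sigma$, and
$|\bar{G}| = q$ by Lemma~\ref{Fixed}(b).

Otherwise, by Lemma~\ref{Kernel}(b), the image of $C_G(N)$ is a non-trivial
normal subgroup of~$\bar{G}$, hence transitive on~$\Sigma$. Then $C_G(N)$ is
transitive on~$\Omega$, so that~$N$ is semiregular and $|N| = p$.
\end{prf}

\section{The action of the right multiplication groups of RCC loops of
order $pq$}\label{S3}

Throughout this section, $(G,H,T)$ is the envelope of an RCC loop~$\Omega$ of
order~$pq$. We call a block system \textit{cyclic}, if~$G$ induces a group of
prime order on it.

\subsection{The case $p \neq q$}
The following statement is \cite[Theorem~3.1]{AH}. The proof given there rests
on the list of the primitive groups of squarefree degree. We count Sylow
subgroups instead.

\begin{thm}\label{Imprimitive}
If $p \neq q$, then~$G$ is imprimitive.
\end{thm}
\begin{prf}
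Let $p < q$ and suppose that~$G$ is primitive. Then every non-trivial normal
subgroup is transitive; in particular $O_q(G) = 1$. Let~$Q$ be a Sylow
$q$-subgroup, let~$n_q$ be the number of its conjugates, and put $C := C_G(Q)$.
As $pq < q^2$, the group~$Q$ has~$p$ orbits of length~$q$ and is elementary
abelian. By Lemma~\ref{Fixed}(a) we have $|T \cap C| \geq q$.

Assume first that $|Q| > q$. The stabilisers~$Q_\omega$, $\omega \in \Omega$,
are Sylow subgroups of the groups~$G_\omega$, so they are non-trivial and
conjugate in~$G$. Their sets of fixed points therefore partition~$\Omega$ into
proper subsets of equal size, each a union of $Q$-orbits. As~$p$ is a prime,
these sets are the $Q$-orbits. Hence~$C$ stabilises every $Q$-orbit and induces
a group of order~$q$ on it. Thus $C = Q$, and there is $1 \neq t \in T \cap Q$.
Since~$t$ has no fixed point, $C_G(t)$ embeds into $C_q \wr S_p$, which has a
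normal Sylow $q$-subgroup. So $C_G(t) \leq N_G(Q)$ and
$n_q \leq |t^G| < q^2$. On the other hand, Theorem~\ref{Classical}(e) provides
a conjugate of~$Q$ meeting~$Q$ trivially, and its orbit under~$Q$ has length
$|Q| \geq q^2$. This contradiction shows that $|Q| = q$.

Write $C = Q \times V$ and put $d := |T \cap V|$. An element of~$V$ which
stabilises a $Q$-orbit fixes it pointwise, as $q \nmid |V|$. Hence~$V$ acts
faithfully on the set of the~$p$ orbits of~$Q$, and the $V$-orbits of~$\omega$
and of~$\omega^Q$ have the same length. By sharp transitivity this length is at
least~$d$. In particular, $d \leq p$.

There are at least $q-d$ elements in $(T \cap C) \setminus V$, and the $q$-part
of each of them generates~$Q$. Taking conjugates, we obtain
\begin{equation}\label{Count}
n_q(q-d) \leq pq-1.
\end{equation}
Since $n_q \geq q+1$, this forces $d > 1$, so $V \neq 1$. If $n_q = q+1$,
then~$Q$ permutes the other Sylow $q$-subgroups regularly, and so~$V$ normalises
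all of them. The kernel of the action of~$G$ on its Sylow $q$-subgroups is then
non-trivial, but does not contain~$Q$ and is thus intransitive. This is
impossible, whence $n_q > 2q$. Now~(\ref{Count}) yields $d > q - p/2 > p/2$.

It follows that~$V$ is transitive on the set of $Q$-orbits. If $v \in V$ has
order~$p$, then $Q \times \langle v \rangle$ is cyclic and transitive
on~$\Omega$. By Theorem~\ref{Classical}(b), the group~$G$ is $2$-transitive. As
$t \mapsto e^t$ is an isomorphism of $H$-sets from~$T$ to~$\Omega$, all
non-trivial elements of~$T$ are conjugate. But $1 < d < q$, so some of them have
order prime to~$q$ and some do not, a contradiction.
\end{prf}

\begin{lem}\label{CyclicNormal}
If $p \neq q$ and~$G$ has a cyclic normal subgroup of order~$pq$, then~$G$ has a
cyclic block system.
\end{lem}
\begin{prf}
Write this subgroup as $P \times Q$ with $|P| = p$ and $|Q| = q$. It is regular,
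so every $P$-orbit meets every $Q$-orbit. Suppose that $s \in T$ does not
centralise~$P$ and that $t \in T$ does not centralise~$Q$. Then $s^P = sP$ and
$t^Q = tQ$ are contained in~$T$. As $e^{sP}$ meets $e^{tQ}$, there is
$r \in sP \cap tQ$. This element centralises neither~$P$ nor~$Q$, and so has~$pq$
conjugates in $T \setminus \{1\}$, which is absurd. Hence one of~$P$ and~$Q$ is
central in~$G$, and the orbits of the other form a cyclic block system.
\end{prf}

For a monic irreducible polynomial~$f$ of degree~$2$ over~$\F_4$, let
$T(f) \subseteq \GL(2,4)$ consist of the three scalar matrices and the twelve
matrices with characteristic polynomial~$f$.

\begin{prp}\label{Exception}
Suppose that $p \neq q$ and that~$G$ has no cyclic block system. Then~$\Omega$
can be identified with $\F_4^2 \setminus \{0\}$ in such a way that
$G = \GL(2,4)$ and $T = T(f)$ for some~$f$.
\end{prp}
\begin{prf}
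By Theorem~\ref{Imprimitive} we may name the primes so that there is a
system~$\Sigma$ of~$q$ blocks of size~$p$. We use the notation of
Section~\ref{S2}. By Proposition~\ref{Dichotomy}, either $D = 1$, or $|N| = p$
and $C_G(N)$ is transitive.

Suppose that $\bar{G} \leq \Aff(1,q)$. If $D = 1$, then $G/O_q(G)$ is abelian,
and the orbits of $O_q(G)$ form a cyclic block system. If $D \neq 1$, the
inverse image of $O_q(\bar{G})$ in $C_G(N)$ is a cyclic normal subgroup of~$G$
of order~$pq$, contrary to Lemma~\ref{CyclicNormal}. So~$\bar{G}$ is insoluble
and $2$-transitive by Theorem~\ref{Classical}(a), and $q \geq 5$.

We claim that~$p$ divides~$|\bar{G}|$. Otherwise $D \neq 1$ and
$C_G(N) = N \times U$ for a normal $p'$-subgroup~$U$ of~$G$. As $G/C_G(N)$ is
cyclic,~$U$ is insoluble, contrary to~(\ref{Soluble}). This proves the claim,
and shows that $p < q$.

Each block is fixed by exactly~$p$ elements of~$T$, so an element of~$T$ fixes
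one block on average. As~$1$ fixes all blocks, some $t \in T$ fixes none.
Let~$X$ be the conjugacy class of~$\bar{t}$ in~$\bar{G}$. By $2$-transitivity,
the number~$m$ of elements of~$X$ mapping a block~$B$ to a block $B' \neq B$ is
independent of~$B$ and~$B'$. We have $|X| = m(q-1)$, and $m \leq p < q$
because~$X$ lies in the image of~$T$. Hence $q \nmid |X|$. So~$\bar{t}$
centralises a $q$-cycle, and is therefore itself a $q$-cycle. It follows that
$$|\bar{G}| = q(q-1)m.$$
The normaliser of $\langle \bar{t} \rangle$ has order~$qk$ with $k \mid q-1$.
Sylow's theorem gives $(q-1)m/k \equiv 1 \pmod{q}$, that is, $m = q-k$. As
$\langle \bar{t} \rangle$ is not normal, $k \neq q-1$, and so
$p \geq m > q/2$. Since $q-1$ is not a prime, we get $p \nmid q-1$. Thus
$p \mid m$, and $m = p$.

An element of order~$p$ of~$\bar{G}$ is a $p$-cycle. If $p \leq q-3$, then
$|\bar{G}| < |A_q|$, contrary to Theorem~\ref{Classical}(c). Hence $p = q-2$
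and~$\bar{G}$ is sharply $3$-transitive. By Theorem~\ref{Classical}(d), the even
number $q-1$ is a power of~$2$. So~$3$ divides one of the primes $q-2$ and~$q$.
We conclude that $p = 3$, $q = 5$ and $\bar{G} = A_5$.

Since $m = p$, the elements of~$T$ mapping~$B$ to $B' \neq B$ have distinct
images in~$\bar{G}$, all in~$X$. So $T \setminus D$ is mapped bijectively
onto~$X$, and $|T \cap D| = 15-12 = 3$. Thus $T \cap D = N$. By
Lemma~\ref{Fibre}, every element of~$T$ centralises~$N$. Hence $D = N = Z(G)$.
The stabiliser of the block containing~$e$ is $K = N \times H$ and has
index~$5$. By Theorem~\ref{Classical}(f) we have $G = N \times A_5$, and then
$K = N \times A_4$. The factor~$A_5$ is transitive by~(\ref{Soluble}), so
$H \neq A_4$. Therefore~$H$ is the graph of one of the two epimorphisms
$A_4 \rightarrow N$. These graphs are interchanged by the automorphism of~$G$
which inverts~$N$ and centralises~$A_5$.

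Thus~$G$ is determined as a permutation group. The group
$\GL(2,4) \cong C_3 \times \SL(2,4)$, acting on the non-zero vectors, has the
structure just described, the blocks being given by the one-dimensional
subspaces. We may therefore identify it with~$G$. Then~$t$ has no eigenvector,
so its characteristic polynomial~$f$ is irreducible, and
$T = N \cup t^G = T(f)$.
\end{prf}

\subsection{The case $p = q$}

\begin{prp}\label{Square}
If $p = q$, then~$G$ has a cyclic block system.
\end{prp}
\begin{prf}
Let~$P$ be a Sylow $p$-subgroup of~$G$. It is transitive, so $C_G(P)$ is
semiregular and hence equal to~$Z(P)$.

Suppose first that $|P| > p^2$. Then $Z := Z(P)$ is intransitive, so $|Z| = p$,
and $Z \subseteq T$ by Lemma~\ref{Fixed}(a). All conjugates of~$Z$ lie in~$T$,
so there are at most $p+1$ of them. A conjugate normalised by~$P$ is centralised
by~$P$ and thus equals~$Z$. Hence, if~$Z$ is not normal, it has exactly $p+1$
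conjugates, and their union is~$T$. A subgroup of index~$p$ in~$P$ then
normalises all of them. It centralises~$T$, and so lies in~$Z$, contrary to
$|P| > p^2$. Thus $Z \unlhd G$. For the system of $Z$-orbits, the group~$N$ of
Lemma~\ref{Kernel} has order $|P|/p > p$. This system is cyclic by
Proposition~\ref{Dichotomy}.

Now let $|P| = p^2$, so that~$P$ is abelian and regular. We may assume that
$G \neq P$. For $t \in T \setminus P$ we have $1 < |t^P| < p^2$, and so
$Z_t := C_P(t)$ has order~$p$. If~$P$ is cyclic, its subgroup of order~$p$ is
therefore central in~$G$. Then $N_G(P)$ centralises~$P$, and~$G$ has a normal
$p$-complement by Burnside's transfer theorem. Its orbits have length
dividing~$p^2$, so it is trivial, a contradiction.

Hence~$P$ is elementary abelian. By Theorem~\ref{Classical}(f) we have
$C_G(Z_t) = Z_t \times U_t$ for some subgroup~$U_t$, and
$Y_t := P \cap U_t$ has order~$p$. As~$U_t$ is normal in a transitive group and
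$p^2 \nmid |U_t|$, it has the same orbits as~$Y_t$. Write $t = zu$ with
$z \in Z_t$ and $u \in U_t$. Then~$t$ permutes the $Y_t$-orbits in the same way
as~$z$. Moreover, the~$p$ elements of $t^P \subseteq zU_t$ map~$e$ onto the~$p$
points of a $Y_t$-orbit~$\Delta_t$.

Let $s,t \in T \setminus P$ and suppose that $Y_s \neq Y_t$. Then~$\Delta_s$
meets~$\Delta_t$, so~$s^P$ meets~$t^P$ by sharp transitivity. This gives
$\Delta_s = \Delta_t$ and thus $Y_s = Y_t$ after all. So $Y := Y_t$ does not
depend on~$t$. Every element of~$T$ permutes the $Y$-orbits like an element
of~$P$, and these orbits form a cyclic block system.
\end{prf}

Propositions~\ref{Exception} and~\ref{Square} combine to the following result.

\begin{thm}\label{Action}
Let $(G,H,T)$ be the envelope of an RCC loop whose order is a product of two
primes. Then~$G$ has a cyclic block system, or $G = \GL(2,4)$ acts on
$\F_4^2 \setminus \{0\}$ and $T = T(f)$ for some~$f$.
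\end{thm}

\section{The right multiplication groups of RCC loops of order $pq$}\label{S4}

\subsection{Generalities}
Let $(G,H,T)$ be the envelope of an RCC loop~$\Omega$ with a cyclic system
of~$q$ blocks of size~$p$. No relation between the primes~$p$ and~$q$ is
assumed. With~$D$ and~$N$ as in Section~\ref{S2}, we have $H \leq D$ and
$|G\colon D| = q$. The sets $T \cap Dg$, $g \in G$, will be called the
\textit{fibres} of~$T$. They are $G$-invariant and have~$p$ elements each. In
particular $D \neq 1$, so that $D = NH$ and $|N \colon N \cap H| = p$.

\begin{lem}\label{Abelian}
Every fibre lies in a coset of~$N$, and $G/N$ is abelian.
\end{lem}
\begin{prf}
If a fibre contains an element not centralising~$N$, apply Lemma~\ref{Fibre}.
Otherwise it lies in a coset of $C_D(N) = N$. The cosets obtained in this way
are $G$-invariant and generate $G/N$.
\end{prf}

\subsection{The case $|N| = p$}

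\begin{prp}\label{SmallN}
Suppose that $|N| = p$ and $G \not\cong C_{p^2}$. Then~$\Omega$ can be
identified with $\F_p \times \F_q$ in such a way that $e = (0,0)$ and~$G$
consists of maps $(x,i) \mapsto (ax+y,i+j)$. The group~$N$ consists of those
with $a = 1$ and $j = 0$, and~$T$ is a union of cosets of~$N$.
\end{prp}
\begin{prf}
We have $H \cap N = 1$, so~$H$ is abelian and acts faithfully on~$N$. If
$1 \neq h \in H$, then $h^G = hN = h^N$ by Lemma~\ref{Abelian}, and
$L := C_G(h)$ is a complement to~$N$ containing~$H$. If $H = 1$, then
$|G| = pq$, and~$N$ has a complement~$L$ because $G \not\cong C_{p^2}$. In both
cases $L \cap D = H$. Hence $Hg \mapsto (Lg,Dg)$ is an isomorphism of $G$-sets
from $H \backslash G$ to $L \backslash G \times D \backslash G$. The normal
subgroup~$N$ is regular on the first factor, and~$G$ induces~$C_q$ on the
second. This yields the identification. The last statement follows from
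Lemma~\ref{Abelian}.
\end{prf}

\subsection{The case $|N| > p$ and $p \neq q$}\label{LargeSection}
We first describe the groups which will occur. If $q \mid p-1$, let~$\mu$ be the
subgroup of order~$q$ of~$\F_p^*$ and put $\mu^\# := \mu \setminus \{1\}$. For
$u,v \in \F_p$ and $\alpha,\beta \in \mu$ define permutations of
$\F_p \times \mu$ by
$$n(u,v)\colon (x,\xi) \mapsto (x + \xi u + v,\xi), \qquad
l(\alpha,\beta)\colon (x,\xi) \mapsto (\beta x,\alpha^{-1}\beta\xi).$$
The former constitute a group $M \cong \F_p^2$, and
$n(u,v)^{l(\alpha,\beta)} = n(\alpha u,\beta v)$. Put
\begin{align*}
G_1 &:= \{ l(1,\beta) \mid \beta \in \mu \} \ltimes M \cong C_p \times F_{p,q},\\
G_2 &:= \{ l(\alpha,\beta) \mid \alpha,\beta \in \mu \} \ltimes M
\cong F_{p,q} \times F_{p,q}.
\end{align*}
Both groups are transitive. The stabiliser of $(0,1)$ in~$G_2$ consists of the
elements $l(\alpha,\alpha)n(u,-u)$.

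\begin{prp}\label{LargeN}
Suppose that $|N| > p$ and $p \neq q$. Then $q \mid p-1$, and~$\Omega$ can be
identified with $\F_p \times \mu$ in such a way that $e = (0,1)$,
$G \in \{G_1,G_2\}$ and $N = M$. Every element of $T \setminus M$ lies in
$l(1,\eta)M$ or in $l(\eta^{-1},1)M$ for some $\eta \in \mu^\#$.
\end{prp}
\begin{prf}
Here,~$N$ is a Sylow $p$-subgroup of the soluble group~$G$. Let~$H_0$ be a
complement to $H \cap N$ in~$H$, and let~$L$ be a Hall $p'$-subgroup of~$G$
containing~$H_0$. Then $H_0 = L \cap D$ has index~$q$ in~$L$. By
Lemma~\ref{Abelian} and Proposition~\ref{Dichotomy}, the group~$L$ is abelian
and acts faithfully on the $\F_p$-vector space~$N$.

As~$L$ is abelian,~$H_0$ acts by the same character on all the one-dimensional
spaces $N/(H \cap N)^g$, $g \in L$. The groups $(H \cap N)^g$ have trivial
intersection, since~$H$ contains no non-trivial normal subgroup of~$G$.
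Hence~$H_0$ acts on~$N$ by scalars.

Let $t \in T \setminus N$. Then $G = \langle N,H_0,t \rangle$, so every
$t$-invariant subspace of~$N$ is normal in~$G$. By coprime action,
$N = C_N(t) \times [N,t]$, and $|[N,t]| = p$ by Lemma~\ref{Fibre}. All subspaces
of either factor are $t$-invariant, so both factors meet~$H$ trivially. As
$|N \colon N \cap H| = p$ and $|N| > p$, we get $|C_N(t)| = p$. We may thus
identify~$N$ with~$\F_p^2$ so that $C_N(t)$ is the first axis, $[N,t]$ is the
second, and $H \cap N = \{(u,-u) \mid u \in \F_p\}$.

Now~$L$ consists of diagonal matrices. The homomorphism
$\diag(\alpha,\beta) \mapsto \alpha^{-1}\beta$ is trivial on~$H_0$ but not
on~$L$. So its kernel is~$H_0$, we have $q \mid p-1$, and its image is~$\mu$. By
Lemma~\ref{Fibre}, every element of $T \setminus N$ has the eigenvalue~$1$
on~$N$, and thus acts as $\diag(1,\eta)$ or $\diag(\eta^{-1},1)$ with
$\eta \in \mu^\#$. These matrices generate~$L$, and~$t$ yields one of the first
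kind. Hence $L = 1 \times \mu$ or $L = \mu \times \mu$. The resulting isomorphism
from~$G$ to~$G_1$ or~$G_2$ maps~$H$ onto the stabiliser of $(0,1)$.
\end{prf}

\subsection{The case $|N| > p$ and $p = q$}

\begin{prp}\label{Cube}
Suppose that $|N| > p$ and $p = q$. Then~$p$ is odd,~$G$ is non-abelian of
order~$p^3$, and~$T$ is a union of cosets of~$Z(G)$.
\end{prp}
\begin{prf}
Again, $G/N$ is abelian and acts faithfully on~$N$. Let $t \in T \setminus N$.
It induces a linear map of order divisible by~$p$, and $|[N,t]| = p$. If~$t$
acted non-trivially on $[N,t]$, this map would be diagonalisable over~$\F_p$. So
it is a transvection and has order~$p$. It follows that~$G$ is a $p$-group,
whence $D = N$ and $G = \langle N,t \rangle$. Now $C_N(t)$ is central, hence
semiregular, and it fixes every block. Thus $|C_N(t)| \leq p$ and
$|N| = |C_N(t)|\,|[N,t]| \leq p^2$.

So~$G$ is non-abelian of order~$p^3$, and $[N,t] = G' = Z(G)$. By
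Lemma~\ref{Fibre}, the fibres outside~$N$ are cosets of~$Z(G)$. The conjugacy
classes in $T \cap N$ have less than~$p$ elements, so $T \cap N = Z(G)$. Finally
$p \neq 2$, as $Z(G) \cup tZ(G)$ generates an abelian group.
\end{prf}

\subsection{The possible groups}

\begin{thm}\label{Groups}
Let $p \geq q$ be primes and let~$G$ be the right multiplication group of an RCC
loop of order~$pq$. Then exactly one of the following holds.

{\rm (a)} The group~$G$ embeds into $\Aff(1,p) \times C_q$ or into
$\Aff(1,q) \times C_p$, or $p = q$ and $G \cong C_{p^2}$.

{\rm (b)} We have $q \mid p-1$ and $G \cong C_p \times F_{p,q}$.

{\rm (c)} We have $q \mid p-1$, $q > 2$ and $G \cong F_{p,q} \times F_{p,q}$.

{\rm (d)} We have $p = q > 2$, and~$G$ is non-abelian of order~$p^3$.

{\rm (e)} We have $pq = 15$ and $G \cong \GL(2,4)$.
\end{thm}
\begin{prf}
Apply Theorem~\ref{Action} and Propositions~\ref{SmallN}--\ref{Cube}, with~$p$
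and~$q$ in either order. If $q = 2$ in Proposition~\ref{LargeN}, then $G/N$ is
cyclic by Lemma~\ref{Abelian}, so $G \neq G_2$. Only the group in~(e) is
insoluble. In~(a), the $p$-part of~$|G|$ equals that of~$pq$, whereas
$|G| = p^2q$, $p^2q^2$ and~$p^3$ in (b), (c) and~(d), respectively. So the cases
exclude each other.
\end{prf}

\section{The RCC loops of order $pq$}\label{S5}

We now go through the cases of Theorem~\ref{Groups}.

\subsection{Case (a)}
Let~$p$ and~$q$ be any primes. For a map $a\colon \F_q \rightarrow \F_p^*$ with
$a(0) = 1$, let $\mathcal{A}_{p,q}(a)$ be the set $\F_p \times \F_q$ with the
multiplication
$$(x,i)*(y,j) = (a(j)x + y,\ i+j).$$

\begin{prp}\label{CaseA}
Up to isomorphism, the RCC loops in {\rm Case~(a)} are the
$\mathcal{A}_{p,q}(a)$, the $\mathcal{A}_{q,p}(a)$ and, if $p = q$, one further
loop, the group~$C_{p^2}$. We have
$\mathcal{A}_{p,q}(a) \cong \mathcal{A}_{p,q}(a')$ if and only if there is
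$u \in \F_q^*$ with $a'(uj) = a(j)$ for all~$j$. Thus the $\mathcal{A}_{p,q}(a)$
form $\Lambda(q-1,p-1)$ isomorphism classes. If $p \neq q$, the two families
have only the group~$C_{pq}$ in common.
\end{prp}
\begin{prf}
The list is complete by Proposition~\ref{SmallN}. Conversely, the right
multiplications of $\mathcal{A}_{p,q}(a)$ form a sharply transitive union of
cosets of the group~$N$ of translations of the first coordinate. This set is
invariant, as $(\Aff(1,p) \times C_q)/N$ is abelian.

If~$a$ is constant, the loop is $C_p \times C_q$. Otherwise $G' = N$ has
order~$p$. This proves the last assertion and shows that~$C_{p^2}$ is not among
the $\mathcal{A}_{p,p}(a)$. If~$a$ and~$a'$ are not constant, an isomorphism
from $\mathcal{A}_{p,q}(a)$ to $\mathcal{A}_{p,q}(a')$ normalises~$N$. It thus
induces an automorphism $j \mapsto uj$ of the group~$\F_q$ induced on the
$N$-orbits. As $R_{(y,j)}$ acts on~$N$ by the scalar~$a(j)$, we get
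$a'(uj) = a(j)$. Conversely, this condition makes $(x,i) \mapsto (x,ui)$ an
isomorphism.
\end{prf}

\subsection{Cases (b) and (c)}
Let $q \mid p-1$ and keep the notation of Subsection~\ref{LargeSection}.
Let~$\mathcal{S}$ be the set of all $S \subseteq \F_p^2$ such that
\begin{itemize}
\item $(0,0) \in S$, and $(u,v) \mapsto u+v$ is a bijection from~$S$ to~$\F_p$;
\item $(u,\beta v) \in S$ for all $(u,v) \in S$ and $\beta \in \mu$.
\end{itemize}
Put $S^\top := \{(v,u) \mid (u,v) \in S\}$ and
$\mathcal{S}^* := \{S \in \mathcal{S} \mid S^\top \in \mathcal{S}\}$.

These sets have a simple geometric description. By a \textit{regular $q$-gon} we
mean a subset $u + \mu v$ of~$\F_p$ with $v \neq 0$. Its \textit{centre}~$u$ is
the mean of its elements. A \textit{packing} is a set, possibly empty, of
pairwise disjoint regular $q$-gons not containing~$0$. Given a packing, let
$\sigma(y)$ be the centre of the $q$-gon containing~$y$, and put
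$\sigma(y) := y$ if there is none. Then
$$S = \{ (\sigma(y),\ y - \sigma(y)) \mid y \in \F_p \}$$
lies in~$\mathcal{S}$. This is a bijection between the packings
and~$\mathcal{S}$, with inverse
$S \mapsto \{u + \mu v \mid (u,v) \in S,\ v \neq 0\}$.

For $S \in \mathcal{S}$, a subset $J \subseteq \mu^\#$ and a map
$c\colon J \rightarrow \F_p$, define a multiplication on $\F_p \times \mu$ by
$$(x,\xi)*(y,\eta) = \begin{cases}
(x + y + (\xi-1)\sigma(y),\ \xi), & \eta = 1,\\
(\eta x + y + (\xi-1)\eta\, c(\eta),\ \xi\eta), & \eta \in J,\\
(x + \xi y,\ \xi\eta), & \eta \in \mu^\# \setminus J.
\end{cases}$$
We denote the result by
\begin{itemize}
\item $\mathcal{B}(S,c)$, if $J = \mu^\#$ and
$(S,c) \neq (\{0\} \times \F_p,\,0)$;
\item $\mathcal{C}(S,J)$, if $\emptyset \neq J \neq \mu^\#$,
$S \in \mathcal{S}^*$ and $c = 0$.
\end{itemize}
Finally, put $J^\top := \{\eta \in \mu^\# \mid \eta^{-1} \notin J\}$.

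\begin{prp}\label{CaseBC}
Up to isomorphism, the RCC loops in {\rm Cases~(b)} and~{\rm (c)} are the
$\mathcal{B}(S,c)$ and the $\mathcal{C}(S,J)$, respectively. We have
$\mathcal{B}(S,c) \cong \mathcal{B}(S',c')$ if and only if $(S',c') = (kS,kc)$
for some $k \in \F_p^*$. We have $\mathcal{C}(S,J) \cong \mathcal{C}(S',J')$ if
and only if $(S',J')$ equals $(kS,J)$ or $(kS^\top,J^\top)$ for some
$k \in \F_p^*$.
\end{prp}
\begin{prf}
Let $(G,H,T)$ be as in Proposition~\ref{LargeN}. The fibre in~$M$ is
$\{n(u,v) \mid (u,v) \in S\}$ for some $S \subseteq \F_p^2$. By
Lemma~\ref{Fibre}, the fibre which maps~$e$ into $\F_p \times \{\eta\}$, where
$\eta \in \mu^\#$, is
\begin{equation}\label{Forms}
\{ l(1,\eta)\,n(c(\eta),v) \mid v \in \F_p \} \quad\text{or}\quad
\{ l(\eta^{-1},1)\,n(u,c(\eta)) \mid u \in \F_p \}
\end{equation}
for some $c(\eta) \in \F_p$. Let~$J$ be the set of those~$\eta$ for which the
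first form occurs. We determine when a set~$T$ composed in this way is an
invariant generating transversal containing~$1$.

Each set in~(\ref{Forms}) maps~$e$ onto the~$p$ points of
$\F_p \times \{\eta\}$. So~$T$ is a transversal containing~$1$ if and only
if~$S$ satisfies the first condition defining~$\mathcal{S}$. Both sets are
$M$-invariant, and conjugation by $l(\alpha,\beta)$ multiplies $c(\eta)$
by~$\alpha$ in the first and by~$\beta$ in the second.

For $G = G_1$ we must have $J = \mu^\#$, and then~$T$ is invariant if and only
if $S \in \mathcal{S}$. The group $\langle T \rangle$ contains all $n(0,v)$, and
modulo these elements~$G_1$ is cyclic of order~$pq$. So~$T$ generates~$G_1$
unless $c = 0$ and $S = \{0\} \times \F_p$. For $G = G_2$, the set~$T$ is
invariant if and only if $S \in \mathcal{S}^*$ and $c = 0$, and it
generates~$G_2$ if and only if both forms in~(\ref{Forms}) occur. Evaluating the
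element of~$T$ which maps~$e$ to $(y,\eta)$ at $(x,\xi)$ gives the multiplication
displayed above. This proves the first assertion.

The permutation $m_k\colon (x,\xi) \mapsto (kx,\xi)$ fixes~$e$, centralises all
$l(\alpha,\beta)$ and conjugates $n(u,v)$ to $n(ku,kv)$. The involution
$\iota\colon (x,\xi) \mapsto (\xi^{-1}x,\xi^{-1})$ fixes~$e$ and conjugates
$n(u,v)$ to $n(v,u)$ and $l(\alpha,\beta)$ to $l(\beta,\alpha)$. These maps
provide the stated isomorphisms.

Conversely, let~$\psi$ be an isomorphism between two of our loops with the same
group $G \in \{G_1,G_2\}$. Then~$\psi$ normalises~$G$ and $M = O_p(G)$. It
permutes the two axes of~$M$, as these are the only normal subgroups of~$G$ of
order~$p$. If $G = G_1$, it fixes both, since just one of them is central. If
$G = G_2$, we may assume this after composing with~$\iota$. As~$\psi$ also
normalises $H \cap M$, it acts on~$M$ by a scalar. After composing with
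some~$m_k$, we may assume that~$\psi$ centralises~$M$. It remains to show that
$\psi \in M$, for then~$\psi$ normalises~$T$, and the two loops have the same
parameters.

The kernel of the action of~$M$ on the block $\F_p \times \{\xi\}$ is
$\{n(u,-\xi u) \mid u \in \F_p\}$, and this determines~$\xi$. Hence~$\psi$ fixes
every block and has the form $(x,\xi) \mapsto (x + d(\xi),\xi)$. Write
$d(\xi) = \sum_{i=0}^{q-1} d_i\xi^i$ with uniquely determined $d_i \in \F_p$.
Let $\eta \in \mu^\#$. The commutator $[\psi,l(1,\eta)]$ lies in~$G$ and maps
$(x,\xi)$ to
$$\Bigl(x + \sum_{i=0}^{q-1} d_i(\eta^{1-i}-1)\xi^i,\ \xi\Bigr).$$
It is a $p$-element and thus lies in~$M$. As $\eta^{1-i} \neq 1$ for
$2 \leq i \leq q-1$, we get $d_i = 0$ for these~$i$. So $\psi = n(d_1,d_0)$.
\end{prf}

Let $r_{p,q} := |\mathcal{S}|$ be the number of packings. Let $\bar{r}_{p,q}$
and $s_{p,q}$ be the numbers of $\F_p^*$-orbits on~$\mathcal{S}$ and
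on~$\mathcal{S}^*$, respectively, and let $s'_{p,q}$ be the number of orbits
on~$\mathcal{S}^*$ which are fixed by $S \mapsto S^\top$.

\begin{cor}\label{CountBC}
The numbers of isomorphism classes in {\rm Cases~(b)} and~{\rm (c)} are
\begin{align*}
b_{p,q} &:= \frac{p^{q-1}-1}{p-1}\, r_{p,q} + \bar{r}_{p,q} - 1,\\
c_{p,q} &:= (2^{q-2}-1)\, s_{p,q} + 2^{(q-3)/2} s'_{p,q} \quad (q > 2),
\qquad c_{p,2} := 0.
\end{align*}
\end{cor}
\begin{prf}
The group~$\F_p^*$ acts semiregularly on the $(p^{q-1}-1)r_{p,q}$ pairs $(S,c)$
with $c \neq 0$. It has $\bar{r}_{p,q}$ orbits on the pairs $(S,0)$, one of
which is excluded. For odd~$q$ it has $(2^{q-1}-2)s_{p,q}$ orbits on the pairs
$(S,J)$. Of these, $2^{(q-1)/2}s'_{p,q}$ are fixed by
$(S,J) \mapsto (S^\top,J^\top)$, since $J = J^\top$ means that~$J$ contains
exactly one element of each pair $\{\eta,\eta^{-1}\}$.
\end{prf}

\subsection{Case (d)}
These loops are nilpotent and go back to \cite{CsDra}; we derive them in the
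form needed for the enumeration. Let~$p$ be odd and let
$f\colon \F_p \rightarrow \F_p$ be a non-linear map with $f(0) = 0$. Define
$\mathcal{D}_1(f)$ on~$\F_p^2$ and $\mathcal{D}_2(f)$ on
$\mathbb{Z}/p^2\mathbb{Z}$ by
$$(x,i)*(y,j) = (x + y + if(j),\ i+j), \qquad
x*y = x + y + p\,x f(y \bmod p),$$
respectively. For every prime~$p$ put
$$\delta(p) := \frac{1}{(p-1)^2} \sum_{d \mid p-1} \varphi(d)
\Bigl( (d-1)p^{\frac{p-1}{d}} + p^{\frac{p-1}{d}-1} + p-1-d \Bigr).$$

\begin{prp}\label{CaseD}
Up to isomorphism, the RCC loops in {\rm Case~(d)} are the $\mathcal{D}_1(f)$,
for which~$G$ has exponent~$p$, and the $\mathcal{D}_2(f)$, for which~$G$ has
exponent~$p^2$. We have $\mathcal{D}_i(f) \cong \mathcal{D}_i(f')$ if and only if
$$f'(uj) = kf(j) + wj \quad \text{for all } j \in \F_p,$$
with $u,k \in \F_p^*$ and $w \in \F_p$, where $k = 1$ if $i = 2$. The two
families contain $\delta(p) - 1$ and $\Lambda(p-1,p) - p^{p-2} - 1$ isomorphism
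classes, respectively.
\end{prp}
\begin{prf}
Let~$G$ be non-abelian of order~$p^3$ with centre~$Z$, let
$H = \langle h \rangle$ be a non-central subgroup of order~$p$, and let
$g \in G \setminus HZ$. If~$G$ has exponent~$p$, it is defined by the relations
$g^p = h^p = 1$ and the centrality of $[g,h]$, whatever the choice of~$g$
and~$h$. If~$G$ has exponent~$p^2$, then $x \mapsto x^p$ and $x \mapsto [x,h]$
are homomorphisms onto~$Z$ with kernel~$HZ$. They agree for exactly one
generator~$h$ of~$H$. For this~$h$ and any~$g$, the group is defined by
$g^{p^2} = h^p = 1$ and $g^h = g^{1+p}$.

Thus there are two pairs $(G,H)$ up to isomorphism. The automorphisms of~$G$
stabilising~$H$ map~$g$ to an arbitrary element outside~$HZ$, say into
$g^uh^wZ$, and~$h$ to~$h^k$, with~$k$ as in the statement. The transversals
which contain~$1$ and are unions of $Z$-cosets are the sets
$$\bigcup_{j \in \F_p} g^jh^{f(j)}Z, \qquad f(0) = 0.$$
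They are invariant as $Z = G'$, and generate~$G$ if and only if~$f$ is not
linear. Realising~$g$ and~$h$ as $(x,i) \mapsto (x,i+1)$ and
$(x,i) \mapsto (x+i,i)$, or as $x \mapsto x+1$ and $x \mapsto (1+p)x$, we obtain
$\mathcal{D}_1(f)$ and $\mathcal{D}_2(f)$. In view of Proposition~\ref{Cube},
the first two assertions follow.

Modulo linear maps, the maps~$f$ with $f(0) = 0$ form a vector space with basis
$j^2,\ldots,j^{p-1}$. Let $u \in \F_p^*$ have order~$d$. The substitution
$j \mapsto uj$ has every $d$th root of unity as an eigenvalue of multiplicity
$(p-1)/d$, except that the multiplicity of~$u$ is smaller by one. By the orbit
counting lemma, the substitutions have $\Lambda(p-1,p) - p^{p-2}$ orbits, and
together with the scalars they have $\delta(p)$ orbits. In both cases the orbit
of~$0$ has to be omitted.
\end{prf}

\subsection{Case (e)}
The existence and the number of the following loops are due to Greer
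\cite{Greer}; see also \cite[Proposition~7.1]{AH}. We include the short
argument.

\begin{prp}\label{CaseE}
Each of the six sets $T(f)$ defines an RCC loop $\mathcal{E}(f)$ with right
multiplication group $\GL(2,4)$. Two of them are isomorphic if and only if their
polynomials are conjugate under $\Aut(\F_4)$. They form three isomorphism
classes.
\end{prp}
\begin{prf}
If $v,w \in \F_4^2$ are independent, exactly one matrix with characteristic
polynomial~$f$ maps~$v$ to~$w$, and no such matrix has an eigenvector. So $T(f)$
is sharply transitive. It generates a normal subgroup properly containing the
centre, hence all of $G = \GL(2,4)$. We take $e = (1,0)$.

As $G \cong C_3 \times A_5$, its outer automorphism group has order~$4$. The two
graphs in the proof of Proposition~\ref{Exception} are not conjugate, since they
have the same normaliser~$K$, and $N_G(K) = K$. So at most two of the four
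classes of automorphisms preserve the conjugacy class of~$H$. The field
automorphism is not inner and stabilises~$H$. This gives the criterion. No
irreducible quadratic over~$\F_4$ has all its coefficients in~$\F_2$, so there
are three classes.
\end{prf}

\subsection{The main result}
Theorems~\ref{Action} and~\ref{Groups} and the propositions of this section
establish the classification.

\begin{thm}\label{List}
Let $p \geq q$ be primes. Up to isomorphism, the RCC loops of order~$pq$ are
precisely the following:

{\rm (a)} the loops $\mathcal{A}_{p,q}(a)$ and $\mathcal{A}_{q,p}(a)$, and, if
$p = q$, the group~$C_{p^2}$;

{\rm (b)} the loops $\mathcal{B}(S,c)$, if $q \mid p-1$;

{\rm (c)} the loops $\mathcal{C}(S,J)$, if $q \mid p-1$ and $q > 2$;

{\rm (d)} the loops $\mathcal{D}_1(f)$ and $\mathcal{D}_2(f)$, if $p = q > 2$;

{\rm (e)} the loops $\mathcal{E}(f)$, if $pq = 15$.

\noindent Loops from different items are not isomorphic. Within each item,
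isomorphism is decided by {\rm Propositions~\ref{CaseA}, \ref{CaseBC},
\ref{CaseD}} and~{\rm \ref{CaseE}}.
\end{thm}

\begin{cor}\label{Simple}
An RCC loop whose order is a product of two primes is simple if and only if its
right multiplication group is insoluble. Up to isomorphism there are exactly
three such loops, all of order~$15$.
\end{cor}
\begin{prf}
If there is a cyclic block system with kernel~$D$, then~$G$ is soluble by
Lemma~\ref{Kernel}. Moreover, $x \mapsto DR_x$ is a homomorphism onto a group of
prime order, as $R_xR_yR_{x*y}^{-1} \in H \leq D$. So the loop is not simple.
Conversely, a proper non-trivial quotient is a group of prime order by
Lemma~\ref{Fixed}(b), and the cosets of the kernel form a cyclic block system.
Now apply Theorem~\ref{Action} and Proposition~\ref{CaseE}.
\end{prf}

Let $\nu(n)$ denote the number of isomorphism classes of RCC loops of order~$n$,
groups included.

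\begin{thm}\label{Number}
For every prime~$p$ we have
$$\nu(p^2) = \Lambda(p-1,p-1) + \Lambda(p-1,p) - p^{p-2} + \delta(p) - 1.$$
For primes $p > q$ we have
$$\nu(pq) = \Lambda(q-1,p-1) + \Lambda(p-1,q-1) - 1 +
\begin{cases}
b_{p,q} + c_{p,q}, & q \mid p-1,\\
3, & pq = 15,\\
0, & \text{otherwise},
\end{cases}$$
with $b_{p,q}$ and $c_{p,q}$ as in {\rm Corollary~\ref{CountBC}}.
\end{thm}
\begin{prf}
Add the numbers found for the items of Theorem~\ref{List}. For the order~$4$,
item~(d) is empty, and both expressions in Proposition~\ref{CaseD} vanish at
$p = 2$.
\end{prf}

\section{Some series of examples}\label{S6}

For $q = 2$, every subset of~$\F_p$ of size~$2$ is a regular $2$-gon. So the
packings correspond to the permutations of~$\F_p^*$ of order at most~$2$.
Theorem~\ref{Number} then reads $\nu(2p) = p - 2 + r_{p,2} + \bar{r}_{p,2}$ for
odd~$p$, which is \cite[Theorem~6.5]{AH}. At the other extreme, the $q$-gons are
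so large that the packings can be listed.

\begin{prp}\label{Germain}
Let~$q$ and $p = 2q+1$ be odd primes. Then
$$b_{p,q} + c_{p,q} =
(p+3)\,\frac{p^{q-1}-1}{p-1} + 3 \cdot 2^{q-2} + 2^{(q-3)/2}.$$
\end{prp}
\begin{prf}
Here $p \equiv 3 \pmod 4$, the group~$\mu$ consists of the non-zero squares, and
the regular $q$-gons are the~$2p$ sets $u \pm \mu$. Let $w \neq 0$. The number
$|\mu \cap (w+\mu)|$ is unchanged if~$w$ is multiplied by~$-1$ or by a square.
So it does not depend on~$w$ and equals $q(q-1)/(p-1) = (q-1)/2$. As~$\F_p$ is
the union of~$\{w\}$, $w+\mu$ and $w-\mu$, we also get
$|\mu \cap (w-\mu)| \geq (q-1)/2$. Hence $q$-gons with distinct centres meet.

The packings are thus the empty one, the $p+1$ single $q$-gons avoiding~$0$, and
$\{\mu,-\mu\}$. The single $q$-gons form two $\F_p^*$-orbits, according as the
centre is~$0$ or not. So $r_{p,q} = p+3$ and $\bar{r}_{p,q} = 4$. As $q^2 > p$,
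every $S \in \mathcal{S}^*$ lies in the union of the two axes. It is therefore
an axis or one of the two sets
$\{(0,0)\} \cup (\pm\mu \times \{0\}) \cup (\{0\} \times \mp\mu)$. This gives
$s_{p,q} = 3$ and $s'_{p,q} = 1$.
\end{prf}

Theorem~\ref{Number} and Proposition~\ref{Germain} yield the following values.
$$\begin{array}{c|ccccccccc}
n & 9 & 15 & 21 & 25 & 33 & 35 & 49 & 51 & 55 \\ \hline
\nu(n) & 7 & 18 & 121 & 121 & 162 & 1\,035 & 11\,188 & 4\,251 & 128\,019
\end{array}$$
Omitting the groups leaves $5$, $17$, $119$ and~$119$ loops of orders $9$, $15$,
$21$ and~$25$, in agreement with Artic's computer enumeration \cite{Artic}.

We finally show how strongly $\nu(pq)$ depends on the residue of~$p$ modulo~$q$.
We use the following consequence of the theorem of Pippenger and Spencer
\cite{PS}. Fix~$q$, and consider a sequence of $q$-uniform hypergraphs in which
all vertex degrees are $(1+o(1))\Delta$ and any two vertices lie in $o(\Delta)$
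edges, where $\Delta \rightarrow \infty$. Then there are sets of pairwise
disjoint edges covering all but a proportion $o(1)$ of the vertices.

\begin{prp}\label{Growth}
Fix a prime~$q$ and let the prime~$p$ tend to infinity. Then
$$\nu(pq) \sim \frac{(q-1)^{p-1}}{p-1} \ \text{ if } q \nmid p-1, \qquad
\log \nu(pq) \sim \frac{p \log p}{q} \ \text{ if } q \mid p-1.$$
\end{prp}
\begin{prf}
If $q \nmid p-1$, then $q > 2$, and the claim is immediate from
Theorem~\ref{Number}. Let $p - 1 = qm$ and $r := r_{p,q}$. The same theorem
gives $r \leq \nu(pq) \leq p^q + q^p + (p^q + 2^q)r$. So it suffices to show
that $\log r \sim m \log p$. There are~$pm$ regular $q$-gons, and a packing
contains at most~$m$ of them. Hence
$r \leq \sum_{k \leq m} \binom{pm}{k} \leq (3p)^m$.

For the lower bound we use the standard device of passing to a random
subhypergraph. As $\Aff(1,p)$ is $2$-transitive and permutes the regular
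$q$-gons, every point lies in $p-1$ of them and every pair of points in $q-1$.
Fix $0 < \varepsilon < 1$ and retain each $q$-gon independently with probability
$\rho := p^{\varepsilon-1}$. By Chernoff's inequality, with probability tending
to~$1$ every point lies in $(1+o(1))p^{\varepsilon}$ retained $q$-gons. Apply
the result quoted above and discard the $q$-gon through~$0$, if there is one.
For large~$p$ we find that, with probability at least $1/2$, some packing with
exactly $k := \lfloor (1-\varepsilon)m \rfloor$ members is retained. Any given
packing of this size is retained with probability~$\rho^k$, so
$r\rho^k \geq 1/2$. Thus
$\log r \geq ((1-\varepsilon)^2 - o(1))\, m \log p$, and~$\varepsilon$ was
arbitrary.
\end{prf}

\begin{thebibliography}{99}

\bibitem{Artic} K.~Artic, \textit{On right conjugacy closed loops and right
conjugacy closed loop folders}, Dissertation, RWTH Aachen University, 2017.

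\bibitem{AH} K.~Artic and G.~Hiss, On right conjugacy closed loops of twice
prime order, arXiv:1706.01645.

\bibitem{Asch} M.~Aschbacher, On Bol loops of exponent~2, \textit{J. Algebra}
\textbf{288} (2005), 99--136.

\bibitem{Brodkey} J.~S.~Brodkey, A note on finite groups with an abelian Sylow
group, \textit{Proc. Amer. Math. Soc.} \textbf{14} (1963), 132--133.

\bibitem{CsDra} P.~Cs\"org\H{o} and A.~Dr\'apal, Left conjugacy closed loops of
nilpotency class two, \textit{Results Math.} \textbf{47} (2005), 242--265.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \textit{Permutation Groups},
Springer, New York, 1996.

\bibitem{Drapal} A.~Dr\'apal, On multiplication groups of left conjugacy closed
loops, \textit{Comment. Math. Univ. Carolin.} \textbf{45} (2004), 223--236.

\bibitem{DrapalCC} A.~Dr\'apal, Structural interactions of conjugacy closed
loops, \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 671--689.

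\bibitem{Greer} M.~Greer, Simple right conjugacy closed loops,
arXiv:1707.06206.

\bibitem{Hup} B.~Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KNV} M.~K.~Kinyon, G.~P.~Nagy and P.~Vojt\v{e}chovsk\'y, Bol loops and
Bruck loops of order~$pq$, \textit{J. Algebra} \textbf{473} (2017), 481--512.

\bibitem{Kunen} K.~Kunen, The structure of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} \textbf{352} (2000), 2889--2911.

\bibitem{Ort} L.~Ortjohann, \textit{Invariant transversals in finite groups},
Master thesis, RWTH Aachen University, 2019, arXiv:2005.01380.

\bibitem{PS} N.~Pippenger and J.~Spencer, Asymptotic behavior of the chromatic
index for hypergraphs, \textit{J. Combin. Theory Ser.~A} \textbf{51} (1989),
24--42.

\bibitem{Wie} H.~Wielandt, \textit{Finite Permutation Groups}, Academic Press,
New York, 1964.

\end{thebibliography}

\end{document}
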